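\documentclass[10pt,a4paper]{amsart}
\usepackage[hidelinks]{hyperref}
\usepackage{amssymb,amsthm}

\title[From the symplectic eightfold to the Hilbert scheme]{On the flops relating the symplectic eightfold \\ of a cubic fourfold to a Hilbert scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem*{corollary*}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand \ka {\mathcal A}
\newcommand \kc {\mathcal C}
\newcommand \kl {\mathcal L}
\newcommand \ko {\mathcal O}
\newcommand \kp {\mathcal P}
\newcommand \IP {\mathbb P}
\newcommand \IR {\mathbb R}
\newcommand \IZ {\mathbb Z}
\DeclareMathOperator \Hom {Hom}
\DeclareMathOperator \Ext {Ext}
\DeclareMathOperator \Hilb {Hilb}
\DeclareMathOperator \Grass {Grass}
\DeclareMathOperator \Pic {Pic}
\DeclareMathOperator \Stab {Stab}
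\DeclareMathOperator \pr {pr}
\DeclareMathOperator \rad {rad}
\DeclareMathOperator \rk {rk}
\DeclareMathOperator \ch {ch}

\begin{document}

\begin{abstract}
Addington and Lehn constructed a birational map from the symplectic eightfold $Z$ of a Pfaffian cubic fourfold to the Hilbert scheme of four points on a K3 surface. We show that for every smooth Pfaffian cubic not containing a plane this map is a Mukai flop, and we find its center. We extend their construction to the general member of every Hassett divisor on which $Z$ is birational to a Hilbert scheme, and show that the resulting map is a composite of at most two Mukai flops. This determines the discriminants for which $Z$ is isomorphic to a Hilbert scheme.
\end{abstract}

\maketitle

\section*{Introduction}

Let $Y\subset\IP^5$ be a smooth complex cubic fourfold containing no plane. From the twisted cubics on $Y$, Lehn, Lehn, Sorger and van Straten \cite{llsvs} built an irreducible holomorphic symplectic eightfold $Z$ and a Lagrangian embedding $j\colon Y\to Z$. Addington and Lehn \cite{al} interpreted the points of $Z$ as objects of Kuznetsov's category
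\[ \ka=\langle\ko_Y(-1),\ko_Y,\ko_Y(1)\rangle^\perp\subset D(Y). \]
For a K3 surface $S$, let us call a Fourier--Mukai functor $\Phi\colon D(Y)\to D(S)$ a \emph{K3 projection} if it kills these three line bundles and restricts to an equivalence on $\ka$. When $Y$ is Pfaffian, it has an associated K3 surface $X\subset\Grass(2,V)$, $\dim V=6$ \cite{bd}. Assuming that $X$ contains no line, Addington and Lehn exhibited a K3 projection that takes a general skyscraper sheaf $\ko_y$ to the ideal sheaf of four points, and deduced that it induces a birational map
\[ t\colon Z\dashrightarrow\Hilb^4(X). \]

The birational question has since been settled. Addington and Giovenzana \cite[Thm.~3]{ag} and Li, Pertusi and Zhao \cite{lpz} proved that $Z$ is birational to the Hilbert scheme of a K3 surface if and only if $Y$ lies in a Hassett divisor $\kc_d$ with
\begin{equation}\tag{$*$}\label{eq:star}
d=\frac{6n^2+6n+2}{m^2}>2\quad\text{for some } m,n\in\IZ .
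\end{equation}
This criterion rests on the Torelli theorem. It does not say what the birational map looks like, whether it arises from four points attached to each general $y\in Y$, or when it is an isomorphism. We answer these questions, starting with the Pfaffian case.

\begin{theorem}\label{thm:A}
Let $Y$ be any smooth Pfaffian cubic not containing a plane. Let $W\subset\Hilb^4(X)$ be the set of subschemes that lie in $\Grass(2,V')$ for some hyperplane $V'\subset V$, and let $R_1,\dotsc,R_k$ be the smooth rational quartic curves on $X$. Then $W$ is a $\IP^3$-bundle over $X$, the subvarieties $W$ and $\Hilb^4(R_i)\cong\IP^4$ are pairwise disjoint, and $t^{-1}$ is the Mukai flop of $\Hilb^4(X)$ along their union.
\end{theorem}

\noindent In particular $t$ is never an isomorphism. Next we treat all discriminants.

\begin{theorem}\label{thm:B}
Let $d$ satisfy \eqref{eq:star}. For $Y$ in a dense Zariski open subset of $\kc_d$ there is a K3 projection $\Phi\colon D(Y)\to D(S)$ such that $\Phi(\ko_y)$ is the ideal sheaf of a subscheme of length $4$ for general $y\in Y$. The induced map $Z\dashrightarrow\Hilb^4(S)$ is a composite of at most two Mukai flops:
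\begin{enumerate}
\item[(i)] one along a $\IP^3$-bundle over a K3 surface, which occurs if and only if $x^2-\frac{3d}2y^2=4$ has a solution in odd integers;
\item[(ii)] one along a $\IP^2$-bundle over a symplectic fourfold, which occurs if and only if $x^2-6dy^2=13$ has a solution in integers.
\end{enumerate}
\end{theorem}

\noindent Call $d$ \emph{regular} if it satisfies \eqref{eq:star} and neither (i) nor (ii) occurs.

\begin{corollary*}
Let $Y$ be any smooth cubic not containing a plane. If $Z$ is isomorphic to the Hilbert scheme of four points on a K3 surface, then $Y\in\kc_d$ for a regular $d$. The converse holds on a dense Zariski open subset of each such $\kc_d$. The discriminants $6n^2+6n+2=38,74,122,\dotsc$ with $n\ge2$ are regular. The discriminants $6b^2+8=14,62,158,\dotsc$ with $b$ odd satisfy \eqref{eq:star} but are not regular.
\end{corollary*}

\noindent The passage to an open subset is necessary: we give a cubic in $\kc_{38}$ whose eightfold is not a Hilbert scheme. For an individual cubic there is a lattice-theoretic criterion (Proposition \ref{prop:criterion}) and the following geometric one.

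\begin{theorem}\label{thm:C}
Let $Y$ be any smooth cubic not containing a plane, and $S$ a K3 surface. If $Z\cong\Hilb^4(S)$, then there is a subscheme $\Gamma\subset S\times Y$, finite and flat of degree $4$ over $Y$, such that a twist of $I_\Gamma$ by a line bundle on $Y$ is the kernel of a K3 projection. The converse holds if $Y\notin\kc_{12}\cup\kc_{14}\cup\kc_{18}$.
\end{theorem}

\noindent A very general Pfaffian cubic shows that the converse fails on $\kc_{14}$.

In Section \ref{sec1} we specialize the wall-crossing theory of Bayer and Macr\`i \cite{bm1,bm2} to eightfolds. In Section \ref{sec2} we apply it to $Z$, using the description of $Z$ as a Bridgeland moduli space due to Lahoz, Lehn, Macr\`i and Stellari \cite{llms} for very general $Y$ and to \cite{lpz} in general. Section \ref{sec3} contains the proof of Theorem \ref{thm:A}.

In Section \ref{sec4} we follow $j(Y)$ through the flops. The difficulty is that it might at some stage be contained in the center of a flop. We exclude this by means of a class of type $(3,1)$ on $Y$, which the flops preserve and which would have norm zero on any subvariety of a center birational to $Y$. The argument applies to every cubic, provided that no center is a $\IP^2$-bundle over a product of two K3 surfaces. Such centers do not occur for general $Y\in\kc_d$; for the special cubics where they do, we leave open whether $\Phi(\ko_y)$ can be made an ideal sheaf. In Section \ref{sec5} we count the flops.

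The corollary is an analogue of Hassett's theorem that the variety of lines is a Hilbert square for general $Y\in\kc_{2n^2+2n+2}$, $n\ge2$ \cite[\S6]{hassett}. Pell equations for the walls of $\Hilb^n(S)$ in Picard rank one go back to \cite[\S13]{bm2}. Cattaneo \cite{cattaneo} and Beri and Cattaneo \cite{bc} used them to classify the biregular and birational involutions of these Hilbert schemes, and the arithmetic of Section \ref{sec5} is close to theirs.

\section{Walls and flops}\label{sec1}

Let $S$ be a projective K3 surface and $N(S)$ the algebraic part of its Mukai lattice, with pairing $(-,-)=-\chi(-,-)$. Fix $v\in N(S)$ with $v^2=6$. For $a\in N(S)$ put
\[ \Delta(a)=(a,v)^2-6a^2, \]
so that the orthogonal projection $\bar a$ of $a$ to $v^\perp_\IR$ has square $-\Delta(a)/6$. We call $a$ a \emph{wall class} if it appears in this table:
\[ \begin{array}{c|ccc|cccc}
a^2 & 0&0&-2&0&-2&-2&-2\\
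|(a,v)| &1&2&0&3&1&2&3\\ \hline
\Delta(a)&1&4&12&9&13&16&21
\end{array} \]
Its \emph{wall} is the hyperplane $a^\perp$ in the positive cone of $v^\perp_\IR\subset N(S)_\IR$. A wall is \emph{divisorial} if some class defining it has $\Delta\in\{1,4,12\}$. The walls are locally finite and cut the positive cone into \emph{chambers}; the divisorial walls alone cut it into \emph{movable chambers}.

We use the following results of Bayer and Macr\`i. Let $\sigma$ lie in Bridgeland's component $\Stab^\dagger(S)$. If $a^2\ge-2$ and all $\sigma$-semistable objects of class $a$ are stable, then their moduli space $M_\sigma(a)$ is a non-empty, connected, smooth projective symplectic variety of dimension $a^2+2$ \cite{bm1}. For $a=v$ there is a Hodge isometry $\theta$ from the complement of $v$ in the Mukai lattice to $H^2(M_\sigma(v),\IZ)$. If a curve $\ell\subset M_\sigma(v)$ carries a universal family $U$, then
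\begin{equation}\label{eq:theta}
\theta(u)\cdot\ell=\bigl(u,\,[\pi_{S*}U]\bigr).
\end{equation}
Under $\theta$, the ample cone is a chamber and the interior of the movable cone is a movable chamber \cite[Thms.~12.1 and 12.3]{bm2}.

We only need stability conditions $\sigma_\omega$ with central charge $(\omega+iv,-)$, where $\omega$ is in the positive cone. By Bridgeland's covering theorem \cite[Thm.~1.1]{bridgeland}, one of these deforms uniquely as $\omega$ moves without meeting a wall with $\Delta=12$. The class $\theta(\omega)$ is ample on $M_{\sigma_\omega}(v)$ if there are no strictly semistable objects. Otherwise it is nef on the neighboring moduli spaces, and has degree zero exactly on curves of S-equivalent objects \cite{bm1}.

\begin{lemma}\label{lem:flop}
Let $\omega$ lie in a movable chamber.
\begin{enumerate}
\item[(a)] If $\omega$ is on no wall, all $\sigma_\omega$-semistable objects of class $v$ are stable.
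\item[(b)] Suppose that $\omega$ is on exactly one wall. Let $a$ be a wall class defining it with $(a,v)>0$, and put $b=v-a$. The moduli spaces $M_-$ and $M_+$ on the two sides are related by a Mukai flop. Its center, the locus of strictly $\sigma_\omega$-semistable objects, is a $\IP^{(a,b)-1}$-bundle over $M_{\sigma_\omega}(a)\times M_{\sigma_\omega}(b)$, and $\theta(u)$ has degree $\pm(u,a)$ on the lines in the fibers.
\item[(c)] Suppose moreover that $a^2=-2$ and that there are universal families $U_\pm$ on $S\times M_\pm$. Let $G$ be the stable object of class $a$, and $\hat M$ the common blow-up of $M_\pm$. Then there are a line bundle $\kl$ and a complex $F$ on $\hat M$ with
\[ [U_+\otimes\kl]-[U_-]=[G\boxtimes F]\quad\text{in }K(S\times\hat M). \]
\end{enumerate}
\end{lemma}

\noindent For $\Delta=9,13,16,21$ the center is thus, respectively, a $\IP^2$-bundle over a product of two K3 surfaces, a $\IP^2$-bundle over a fourfold, a $\IP^3$-bundle over a K3 surface, or $\IP^4$.

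\begin{proof}
The classes $a_i$ of the stable factors of a strictly semistable object satisfy
\begin{equation}\label{eq:JH}
v=\sum a_i,\qquad a_i^2\ge-2,\qquad 0<(a_i,v)<6,\qquad (a_i,\omega)=0.
\end{equation}
As $v$ is primitive, $\bar a_i$ is non-zero; as it is orthogonal to $\omega$, we have $\Delta(a_i)>0$. So the $a_i$ with $(a_i,v)\le3$, that is, all but at most one, are wall classes whose walls contain $\omega$. This proves (a).

(b) The wall classes defining our wall have proportional projections, so the ratios of their values of $\Delta$ are squares. The values $9$ and $16$ cannot both occur, since a sum or difference of the two classes, corrected by a multiple of $v$, would be a wall class with $\Delta=1$. Hence all these classes have projection $\pm\bar a$. Put $k=(a,v)$. A second one with positive pairing against $v$ would be $kv/3-a$, which is integral only for $k=3$. If $k=3$, the only solution of \eqref{eq:JH} is therefore $v=a+b$. If $k\le2$, a solution reads $v=na+b'$ with $(b',v)\ge4$. Then $n=1$, since the only alternative $n=2$, $k=1$ gives $b'^2=-6$.

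So $v=a+b$ is the only solution of \eqref{eq:JH}. In particular, semistable objects $A$, $B$ of classes $a$, $b$ are stable. If they have the same phase, $\Ext^*(B,A)$ is concentrated in degree one and has dimension $(a,b)$. On the side $M_-$ where $A$ has smaller phase, the strictly $\sigma_\omega$-semistable objects are the extensions $A\to E\to B$ with class $e\ne0$, and on $M_+$ they are the non-split extensions in the other order. The space $\Ext^1(E,E)$ has a filtration with quotients
\[ \Ext^1(B,A)/e,\qquad \Ext^1(A,A)\oplus\Ext^1(B,B),\qquad e^\perp\subset\Ext^1(A,B). \]
Thus the projective bundle of extensions is embedded in $M_-$, with normal space $e^\perp$. The degree on its lines is given by \eqref{eq:theta}.

Now we apply the construction of Arcara and Bertram \cite[\S5]{ab}. Blow up this bundle and let $i\colon D\to\hat M$ be the exceptional divisor. Over $D$, a local universal family $U_-$ sits in a triangle $U_A\to U_-|_D\to U_B$. Let $U'$ be the fiber of $U_-\to i_*U_B$. At the point of $D$ given by a normal vector $e'\in e^\perp$, the family $U'$ restricts to the extension $B\to E'\to A$ with class $e'$. So it defines a morphism $\hat M\to M_+$. By symmetry this is the blow-up of the dual bundle, and we have a Mukai flop.

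(c) Here $U_A=G\boxtimes\kl'$ for a line bundle $\kl'$ on $D$. We have $[U']=[U_-(-D)]+[i_*U_A]$, and $U'$ differs from $U_+$ by a line bundle on $\hat M$. This gives the claim, which is symmetric in $M_\pm$.
\end{proof}

Finally take $v=(1,0,-3)$, the class of an ideal sheaf of colength $4$. We write
\[ \alpha-\tau\delta=(\tau,-\alpha,3\tau)\in v^\perp_\IR,\qquad\alpha\in\Pic(S)_\IR,\ \tau\in\IR, \]
in agreement with the usual notation on $\Hilb^4(S)$, where $2\delta$ is the exceptional divisor. For ample $\alpha$, the geometric stability condition $\sigma_\alpha$ lies on the Hilbert--Chow wall, and for $\omega$ near $\alpha$ with $\tau>0$ the stable objects are the ideal sheaves, up to an even shift \cite[Ex.~10.1]{bm1}.

For $a=(r,-C,s)$ put $x=3r+s$. Then $(a,v)=3r-s$, and
\begin{equation}\label{eq:wall}
\Delta(a)=x^2-6C^2,\qquad a^\perp=\{\alpha\cdot C=\tau x\}.
\end{equation}
Conversely, every pair $(x,C)$ for which $x^2-6C^2$ is one of the seven values of $\Delta$ comes from a wall class. Indeed, if $k$ is the corresponding entry in the middle row of the table, then $x^2\equiv k^2\pmod{12}$, so $x\equiv\pm k\pmod 6$ and we can solve for $r$ and $s$.

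\section{\texorpdfstring{$Z$}{Z} as a moduli space on a K3 surface}\label{sec2}

Let $\pr\colon D(Y)\to\ka$ be left adjoint to the inclusion, and let $N(\ka)$ be the algebraic part of the Mukai lattice of $\ka$ \cite[\S2]{at}. For a line $\ell\subset Y$, the classes $\lambda_1=[\pr\ko_\ell]$ and $\lambda_2=[\pr\ko_\ell(1)]$ span a lattice $A_2$, with $\lambda_i^2=2$ and $(\lambda_1,\lambda_2)=-1$. Its complement in the Mukai lattice is the primitive cohomology of $Y$ with the sign of the form reversed. We have $Y\in\kc_d$ if and only if $A_2$ lies in a saturated sublattice $K_d\subset N(\ka)$ of rank $3$ and discriminant $d$ (in absolute value), and $K_d$ together with $\lambda_1,\lambda_2$ depends only on $d$; see \cite[Prop.~2.5]{at} and \cite[Lem.~9]{addington}. There are no smooth cubics in $\kc_2$ or $\kc_6$, and those in $\kc_8$ contain a plane \cite{hassett,voisin}. Put
\[ v=\lambda_2-\lambda_1,\qquad h=\lambda_1+\lambda_2, \]
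so that $v^2=6$, $h^2=2$ and $(v,h)=0$. Define walls in $v^\perp_\IR$ as before.

\begin{lemma}\label{lem:h}
The class $h$ lies on no wall.
\end{lemma}
\begin{proof}
If a wall class $a$ is orthogonal to $h$, then $(a,v)=-2(a,\lambda_1)$ is even, so $\Delta(a)\in\{4,12,16\}$. The lattice $\langle\lambda_1,\lambda_2,a\rangle$ has discriminant $\Delta(a)/2$, so $Y$ would lie in $\kc_2$, $\kc_6$ or $\kc_8$.
\end{proof}

There is a stability condition $\sigma$ on $\ka$ whose central charge is the pairing with a vector whose real and imaginary parts span $A_2\otimes\IR$ \cite{blms}. Li, Pertusi and Zhao proved that $Z=M_\sigma(v)$ \cite[Thm.~1.2]{lpz}. We transport their statement to $\ka$ by left mutation past $\ko_Y(-1)$. The stable objects are then $\pr(I_C(2))[1]$ for generalized twisted cubics $C$, and $j(y)$ corresponds to $\pr(\ko_y)$ by \cite[Lem.~1]{al}. The facts on $M_\sigma(a)$ and $\theta$ quoted before \eqref{eq:theta}, and the ampleness of the class attached to $\sigma$, hold for $\ka$ too \cite[Thms.~29.1 and 29.2]{blmnps}. Since $2\lambda_1=h-v$, formula \eqref{eq:theta} gives
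\begin{equation}\label{eq:line}
\theta(u)\cdot j(\ell)=\tfrac12(u,h).
\end{equation}
So the ample one of $\pm\theta(h)$ is $\theta(h)$, and after normalizing the central charge we may write $\sigma=\sigma_h$.

Call $w\in N(\ka)$ a \emph{Hilbert class} if $w^2=0$, $(w,v)=1$, $(w,h)>0$, and $w^\perp$ supports a facet of the movable chamber of $h$.

\begin{proposition}\label{prop:K3}
Let $w$ be a Hilbert class. Choose a path in the movable chamber from $h$ to a point $\omega_0$ of the facet $w^\perp$ that meets walls one at a time. Then there are a K3 surface $S$, with $H^2(S,\IZ)$ Hodge isometric to $\langle v,w\rangle^\perp$, and a K3 projection $\Phi\colon D(Y)\to D(S)$ that takes the general object of $Z$ to an ideal sheaf of colength $4$. The induced map $Z\dashrightarrow\Hilb^4(S)$ is the composite of the Mukai flops at the walls crossed.
\end{proposition}
\begin{proof}
The imaginary part $(v,-)$ of the central charge is integral and equals $1$ on $w$. Hence no object of class $w$ is strictly semistable for any $\sigma_\omega$. So $S=M_\sigma(w)$ is a K3 surface, and it is a fine moduli space because $(w,v)=1$. The universal family induces an equivalence $D(S)\to\ka$, by the argument of \cite[Prop.~3]{al}. Let $\Phi$ be the composite of $\pr$ with its inverse. After a shift and a twist by a line bundle, $\Phi$ takes $w$ to $(0,0,-1)$ and $v$ to $(1,0,-3)$.

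Regard $\sigma$ as a stability condition on $S$. All skyscraper sheaves are stable of the same phase, so $\sigma$ is geometric and lies in $\Stab^\dagger(S)$ \cite[\S10]{bridgeland}. It deforms along the whole path, including the endpoint, and the skyscraper sheaves remain stable. Thus $\sigma_{\omega_0}$ is geometric, which means that $\omega_0$ is an ample class on $S$. The path approaches it from the side where $\tau=(\omega,w)>0$. So the last moduli space parametrizes ideal sheaves, once $\Phi$ is adjusted by an even shift, and Lemma \ref{lem:flop} gives the rest.
\end{proof}

Write $h_w$ for the orthogonal projection of $h$ to $\langle v,w\rangle^\perp_\IR$.

\begin{proposition}\label{prop:criterion}
If $Z$ is birational to $\Hilb^4(S)$, then there is a Hilbert class $w$ whose K3 surface is isomorphic to $S$. Moreover $Z\cong\Hilb^4(S)$ if and only if $w$ can be chosen so that the segment $[h,h_w]$ meets no wall other than $w^\perp$.
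\end{proposition}
\begin{proof}
A birational map induces a Hodge isometry on $H^2$. As noted in \cite[\S2]{ag}, this extends to the Mukai lattices, taking $v$ to $\pm(1,0,-3)$, because the discriminant group $\IZ/6$ has no automorphisms but $\pm1$. The extension preserves walls and takes $h$ into the interior of the movable cone of $\Hilb^4(S)$, of which $\delta^\perp$ is a facet. Let $w$ correspond to $\pm(0,0,1)$, with $(w,v)=1$. If $(w,h)<0$, replace $w$ by its image under the reflection
\[ \rho(a)=a-(a,h)h. \]
This is allowed because $-\rho$ fixes $h$ and permutes the walls of each type. The Torelli theorem identifies the K3 surface of $w$ with $S$.

If the map is an isomorphism, then $h=\alpha-\tau\delta$ is ample. Moving one point along a curve in $S$ and fixing three others, we see that $\alpha$ is positive on all curves. As $\alpha^2>0$, it is ample on $S$, and hence nef on $\Hilb^4(S)$. So the segment from $h$ to $h_w=\alpha$ is in the ample cone except for its endpoint. By \eqref{eq:wall}, a second wall through $\alpha$ would give a class $C$ with $C^2=-2$ and $\alpha\cdot C=0$, which is impossible. The converse follows from Proposition \ref{prop:K3}.
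\end{proof}

\section{Pfaffian cubics}\label{sec3}

Let $L\subset\Lambda^2V^*$ be a $6$-dimensional space of skew forms. Let $Y$ be the cubic of degenerate forms in $L$, and $X\subset\Grass(2,V)$ the variety of planes isotropic for all of $L$. Assume that $Y$ is smooth and contains no plane. Then every $\varphi\in Y$ has rank $4$ and $\rad(\varphi)\notin X$ \cite[\S2]{al}, which says that $X$ is a transverse linear section, hence a K3 surface. We write $H$ for its hyperplane class and $\kp$ for the tautological subbundle; $H^2=14$ and $c_2(\kp)=5$.

The surface $X$ contains no line. A line consists of the planes between two subspaces $V_1\subset V_3$. The resulting map $L\to V_1^*\otimes(V/V_3)^*$ would have a kernel of dimension at least $3$, consisting of degenerate forms, and so $Y$ would contain a plane.

Thus the hypotheses of \cite{al} hold. By \cite[\S2]{al}, the correspondence
\[ \Gamma=\{(P,\varphi)\in X\times Y\mid P\cap\rad(\varphi)\ne0\} \]
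is Cohen--Macaulay of dimension $4$ and generically of degree $4$ over $Y$, and $I_\Gamma$ is the kernel of a K3 projection $\Phi$.

We use $\Phi$ to identify $N(\ka)$ with $N(X)$. Then $v=(1,0,-3)$. The class $\lambda_1=[\Phi(\ko_\ell)]$ has the form $(1,-mH,s)$, since this is so when $\Pic(X)=\IZ H$ and the class is constant in families. Here $14m=\Gamma\cdot H\cdot\ell\ge0$. The equations $\lambda_1^2=(\lambda_1+v)^2=2$ give $s=6$ and $m=1$, whence
\begin{equation}\label{eq:h}
h=(3,-2H,9)=2H-3\delta .
\end{equation}

\begin{lemma}\label{lem:disc}
For $C\in\Pic(X)$, the number $D(C)=(H\cdot C)^2-14C^2$ is at least $44$ unless $C\in\IZ H$. In particular, every irreducible curve of degree at most $4$ on $X$ is a smooth rational quartic.
\end{lemma}
\begin{proof}
Let $C\notin\IZ H$. Then $D=D(C)$ is positive by the Hodge index theorem, and it is a square modulo $28$. Each such number below $44$ is of the form $(7\Delta-m^2)/3$:
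\[ \begin{array}{c|cccccccccccc}
D&1&4&8&9&16&21&25&28&29&32&36&37\\ \hline
\Delta&4&4&4&4&12&16&12&12&16&16&16&16\\
m&5&4&2&1&6&7&3&0&5&4&2&1
\end{array} \]
In each case $(H\cdot C)^2\equiv D\equiv 9m^2\pmod{28}$. After changing the sign of $C$ and adding a multiple of $H$, we may therefore assume $H\cdot C=3m$. Then $(2m)^2-6C^2=\Delta$. By \eqref{eq:wall} and \eqref{eq:h}, the pair $(2m,C)$ defines a wall through $h$, contradicting Lemma \ref{lem:h}. The last claim follows because irreducible curves have $C^2\ge-2$.
\end{proof}

\begin{lemma}\label{lem:walls}
The walls that meet the segment $H-\tau\delta$, $0<\tau\le3/2$, are those of the class $[\kp]=(2,-H,4)$, with $\Delta=16$, and of the classes $[\ko_X(-R_i)]=(1,-R_i,0)$, with $\Delta=21$. None is divisorial.
\end{lemma}
\begin{proof}
Let $(x,C)$ define such a wall, with $x\ge0$. If $x=0$ then $C^2=-2$ and $H\cdot C=0$, which is impossible. So $0<H\cdot C<3x/2$, and
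\[ D(C)<\tfrac94x^2-\tfrac73(x^2-\Delta)=\tfrac73\Delta-\tfrac1{12}x^2 . \]
If $D(C)\ge44$, then $\Delta=21$ and $x^2<60$. This forces $x=3$, $C^2=-2$ and $H\cdot C=4$, so $C$ is one of the $R_i$. Otherwise $C=kH$ with $k\ge1$, and $84k^2+\Delta=x^2<28\Delta$. Then $k\le2$, and $84k^2+\Delta$ is a square only for $k=1$, $\Delta=16$. These walls do meet the segment, at $\tau=4/3$ and $\tau=7/5$ respectively.
\end{proof}

The next lemma was proved in \cite[Lem.~7]{ag} for surfaces without $(-2)$-curves.

\begin{lemma}\label{lem:flat}
The correspondence $\Gamma$ is finite and flat over $Y$.
\end{lemma}
\begin{proof}
The fiber over $\varphi$ is a linear section of the Schubert variety of planes meeting $\rad(\varphi)$, which has degree $4$ and spans the $\IP^8$ of lines in $\rad(\varphi)\wedge V$. Up to scale, $\varphi$ is the only form in $L$ vanishing on this $\IP^8$, because a pencil of skew forms on $V/\rad(\varphi)$ has a member of rank at most $2$. So the fiber lies in a $\IP^3$. If it contained a curve, then by B\'ezout's theorem and Lemma \ref{lem:disc} it would contain a smooth rational quartic. In $\IP^3$ such a curve has trisecant lines. These would lie on $X$, as $X$ is cut out by quadrics. So $\Gamma$ is finite over $Y$, and being Cohen--Macaulay it is flat.
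\end{proof}

\begin{lemma}\label{lem:disjoint}
Every non-zero $f\in V^*$, seen as a section of $\kp^\vee$, has a finite zero scheme $\zeta_f\subset X$, of length $5$. The sets $W$ and $\Hilb^4(R_i)$ are pairwise disjoint.
\end{lemma}
\begin{proof}
The scheme $\zeta_f$ is a linear section of $\Grass(2,\ker f)$, which has degree $5$. So it is not all of $X$. Suppose that it has a divisorial part $C\ne0$. Then $f$ gives a section of $\kp^\vee(-C)$ with finitely many zeros, so $5-H\cdot C+C^2\ge0$. As $\kp^\vee$ is globally generated, $H-C$ is effective. It is non-zero, for otherwise $\kp^\vee$ would have a trivial quotient and all planes in $X$ would share a vector; but two planes of $X$ that share a vector span a line on $X$. Hence $4\le H\cdot C\le10$, and
\[ D(C)\le(H\cdot C-7)^2+21\le30, \]
contradicting Lemma \ref{lem:disc}.

For $i\ne i'$ we have $D(R_i+R_{i'})=120-28\,R_i\cdot R_{i'}$, so $R_i\cdot R_{i'}\le2$, and the two curves share no subscheme of length $4$. If $f$ vanished on a subscheme of length $4$ of $R_i$, then $\kp^\vee|_{R_i}\cong\ko\oplus\ko(4)$. The planes in $R_i$ would share a vector, which we have just excluded.
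\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Step 1. \emph{The class $t^*(2H-3\delta)$ is ample.} By Lemma \ref{lem:flat} and \cite[\S3]{al}, the map $t$ is an injective morphism, hence an open immersion, on a neighborhood of $j(Y)$. Formula \eqref{eq:line} holds for $j(\ell)\subset Z$, and by \eqref{eq:theta} it also holds for $tj(\ell)\subset\Hilb^4(X)$. So these two curves are dual to $\theta(h)/2$ and $(2H-3\delta)/2$ respectively. Since $t^*$ is an isometry on $H^2$, it takes $2H-3\delta$ to the ample class $\theta(h)$.

Step 2. \emph{The flops.} Perturb the segment from $H-\varepsilon\delta$ to $H-\frac32\delta$, for small $\varepsilon>0$, so that it crosses the walls of Lemma \ref{lem:walls} one at a time. By Lemma \ref{lem:flop} we get a sequence of Mukai flops from $\Hilb^4(X)$ to a model on which $2H-3\delta$ is ample. By Step 1, this model is $Z$ and the composite is $t^{-1}$.

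Step 3. \emph{The centers.} On $\Hilb^4(R_i)$, the universal ideal sheaf is an extension of $\ko_{R_i}(-4\,\mathrm{pt})\boxtimes\ko(-1)$ by $\ko_X(-R_i)\boxtimes\ko$. So $\theta(u)$ has degree $(u,[\ko_X(-R_i)])$ on its lines.

Let $\widetilde W$ be the $\IP^3$-bundle over $X$ of pairs $(P,[f])$ with $P\in\zeta_f$. The schemes $\zeta_f$ form a flat family of finite Gorenstein schemes. Taking the residual scheme $\xi$ of $P$ in $\zeta_f$ therefore gives a morphism $\widetilde W\to\Hilb^4(X)$ with image $W$. We have $I_\xi/I_{\zeta_f}=\mathcal Hom(\ko_P,\ko_{\zeta_f})$. By the Koszul resolution, the universal ideal sheaf over a fiber $\IP^3$ has class
\[ [\kp\boxtimes\ko(-1)]-[\ko_X(-H)\boxtimes\ko(-2)]+[\ko_P\boxtimes\ko(-2)]. \]
Twisting by $\ko(1)$ and using \eqref{eq:theta}, we find that $\theta(u)$ has degree $(u,[\kp])$ on the lines in $\IP^3$.

Now go through the walls in order. By induction and Lemma \ref{lem:disjoint}, the subvariety $\Hilb^4(R_i)$ or $W$ that belongs to the next wall is untouched by the earlier flops. The classes on the wall have degree zero on its lines, so it lies in the center. For $R_i$ the center is a $\IP^4$, so equality holds. For $W$ the center is a $\IP^3$-bundle over a K3 surface $X'$. Comparing degrees on lines, we see that the fibers of $\widetilde W$ map isomorphically onto its fibers, which induces a morphism $X\to X'$. The cycles $\xi+P=\zeta_f$ are parametrized by $\IP^5$, so the symplectic form of $\Hilb^4(X)$ pulls back on $\widetilde W$ to minus the form of $X$. On the center, the symplectic form comes from $X'$. Hence $X\to X'$ is \'etale, and so an isomorphism. Thus $\widetilde W$ maps isomorphically onto the center.
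\end{proof}

\section{The cubic inside the eightfold}\label{sec4}

We return to an arbitrary smooth cubic $Y$ not containing a plane.

\begin{proposition}\label{prop:survive}
In Proposition \ref{prop:K3}, suppose that none of the walls crossed has $\Delta=9$. Then the general point of $j(Y)$ avoids the centers of all the flops. Hence $\Phi(\ko_y)$ is an ideal sheaf of colength $4$ for general $y$.
\end{proposition}
\begin{proof}
Let $Z=M_0\dashrightarrow M_1\dashrightarrow\dotsb$ be the flops. Since $(v,w)=1$, there are universal families $U_i$ on $S\times M_i$. Suppose that the general point of $j(Y)$ avoids the centers in $M_0,\dotsc,M_{i-1}$. Choose a birational morphism $\widetilde Y\to Y$ from a smooth projective variety on which the maps to the blow-ups $\hat M_0,\dotsc,\hat M_{i-1}$ are regular. We get morphisms $f_k\colon\widetilde Y\to M_k$ for $k\le i$.

Let $\varpi$ be a non-zero holomorphic $2$-form on $S$. For $U\in K(S\times\widetilde Y)$ define
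\[ c(U)=\pi_{\widetilde Y*}\bigl(\ch_3(U)\cup\varpi\bigr)\in H^{3,1}(\widetilde Y). \]
The analogous class with $\ch_k$ in place of $\ch_3$ lies in $H^{k,k-2}(\widetilde Y)$, which is zero for $k\le2$. Therefore
\[ c(U\otimes F)=\rk(F)\,c(U),\qquad c(G\boxtimes F)=0 \]
for all $F\in K(\widetilde Y)$ and $G\in K(S)$; the second formula holds because $\int_S\ch(G)\cup\varpi=0$. By Lemma \ref{lem:flop}(c), the class $c=c(f_k^*U_k)$ is independent of $k\le i$.

Take $k=0$. Up to a line bundle on $Y$, the family $j^*U_0$ is the kernel of $\Phi$, and $\Phi$ maps $H^{1,3}(Y)$ isomorphically onto $H^{0,2}(S)$. So $c$ is the pullback of a non-zero class in $H^{3,1}(Y)$, and
\[ \int_{\widetilde Y}c\cup\bar c\ne0 . \]

Take $k=i$, and suppose that $f_i(\widetilde Y)$ lies in the center of the next flop. Then $[f_i^*U_i]=[G\boxtimes\kl]+[U_B]$, where $G$ is spherical and $U_B$ is a family of stable objects of class $b$. Let $g\colon\widetilde Y\to M(b)$ classify this family. A quasi-universal family on $M(b)$ pulls back to $U_B\otimes F$ for a vector bundle $F$. So $c=c(U_B)$ is pulled back from $M(b)$. Now $M(b)$ is symplectic of dimension at most $4$, while $\widetilde Y$ has no holomorphic $4$-form. Hence $\dim g(\widetilde Y)<4$ and $c\cup\bar c=0$, a contradiction. The proposition follows by induction on $i$.
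\end{proof}

For $j(Y)$ to miss a center altogether is exceptional, for the following reason.

\begin{lemma}\label{lem:bundle}
Let $E\in\ka$ be a vector bundle of rank $r$ and class $a$. Suppose that $a^2=-2$ and $1\le r\le3$, or that $a^2=0$ and $r=3$. Then $Y\in\kc_{12}\cup\kc_{14}\cup\kc_{18}$.
\end{lemma}
\begin{proof}
Let $\eta$ be the hyperplane class, so that $\int\eta^4=3$ and the Todd class of $Y$ is $e^{3\eta/2}(1+\frac18\eta^2-\frac7{384}\eta^4)$. The equations $\chi(E(k))=0$ for $k=-1,0,1$ give
\[ \ch(E)\,e^{3\eta/2}=r+\nu\eta+\Bigl(\pi-\frac{5r}{24}\eta^2\Bigr)-\frac{7\nu}{24}\eta^3+\frac{17r}{384}\eta^4, \]
where $\nu$ is rational and $\pi$ is a primitive class of degree $4$. Riemann--Roch gives
\[ a^2=-\chi(E,E)=\tfrac16r^2+2\nu^2-\pi^2 . \]
As $\pi$ is the component of $a$ orthogonal to $A_2$, the lattice $\langle\lambda_1,\lambda_2,a\rangle$ has discriminant $3\pi^2$.

The Chern class $c_{r+1}$ of the formal twist $E(3/2)$ vanishes. For $r=1$ this gives $\pi=0$ and $a^2>0$, a contradiction. For $r=2$ we have $c_3=\frac16(\nu^3-\nu)\eta^3$, so $\nu\in\{0,\pm1\}$ and $3\pi^2\in\{8,14\}$. For $r=3$, with $\mu=2\nu$, we have
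\[ 128\,c_4=\mu^4+6\mu^2-135-64a^2=
\begin{cases}(\mu^2-1)(\mu^2+7)&\text{if }a^2=-2,\\(\mu^2-9)(\mu^2+15)&\text{if }a^2=0,\end{cases} \]
so $3\pi^2$ is $12$ or $18$. The claim follows by passing to the saturation, since $Y\notin\kc_2\cup\kc_8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Suppose that $Z\cong\Hilb^4(S)$. By Proposition \ref{prop:criterion} we can apply Proposition \ref{prop:K3} without crossing any wall. Then $\Phi(\ko_y)$ is an ideal sheaf of colength $4$ for every $y$. So the kernel of $\Phi$ is a $Y$-flat family of such sheaves, that is, a twist of some $I_\Gamma$.

Conversely, let $\Gamma$ be given. As in \cite[\S3]{al}, the objects of $Z$ that are sent to ideal sheaves form an open set $Z_0\supset j(Y)$, and we get an open immersion $t\colon Z_0\to\Hilb^4(S)$. In particular $Z$ is birational to a Hilbert scheme, so Section \ref{sec2} allows us to apply Lemma \ref{lem:flop} to $\sigma$.

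Suppose that $t$ does not extend to an isomorphism. Then a general ample class pulls back to $\theta(\omega)$, with $\omega$ in the movable chamber of $h$ but outside the closure of the chamber of $h$. Let $\omega'$ be the first point at which $[h,\omega]$ meets a wall. The center of the corresponding flop is covered by lines on which $\theta(\omega)$ is negative. So it lies in the stable base locus of $\theta(\omega)$, which is disjoint from $Z_0$. Thus every $\pr(\ko_y)$ is $\sigma_{\omega'}$-stable.

Let $G$ be a $\sigma_{\omega'}$-stable object of the same phase whose class is the wall class $a$. By stability and Serre duality,
\[ \Ext^*(\ko_y,G)=\Ext^*(\pr\ko_y,G) \]
is concentrated in degree one and has dimension $(a,v)$, for every $y$. Hence $G$ is a shift of a vector bundle of rank $(a,v)$, and Lemma \ref{lem:bundle} applies.
\end{proof}

\section{Counting the flops}\label{sec5}

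\begin{proof}[Proof of Theorem \ref{thm:B}]
Condition \eqref{eq:star} implies $d\equiv2\pmod{12}$. First let $Y$ be very general in $\kc_d$, so that $N(\ka)=K_d$. By \cite[Thm.~3]{ag} and Proposition \ref{prop:criterion} there is a Hilbert class $w$. Its K3 surface has $\Pic(S)=\IZ H$ with $H^2=d$.

Step 1. \emph{The movable chamber.} By \eqref{eq:wall} with $C=yH$, the walls are given by the positive elements $\gamma=x+y\sqrt{6d}$ of $\IZ[\sqrt{6d}]$ of norm $\Delta$. The rays of the positive cone form a hyperbolic line. We parametrize it by the exponential of the signed distance from $H$; then the wall of $\gamma$ is at $\gamma/\sqrt\Delta$.

The movable chamber of $h$ has one end at $1$. It is preserved by $-\rho$, which acts as the reflection about $h$. So its other end is also a wall with $\Delta=1$, and must be at the smallest unit $\epsilon>1$ of norm one. Thus the movable chamber is $(1,\epsilon)$ and $h$ is at $\sqrt\epsilon$. Multiplication by $\epsilon$ permutes the walls of each type, so the divisorial walls are exactly at the powers of $\epsilon$. We must count the walls in $(1,\sqrt\epsilon)$. By symmetry and Lemma \ref{lem:h}, these are half of those in $(1,\epsilon)$, for each type.

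Step 2. \emph{The values $9$ and $21$.} In both cases $x=3x'$. For $\Delta=21$ we get $3x'^2-2dy^2=7$, which is impossible modulo $3$. For $\Delta=9$ we get $3\mid y$, so $\gamma/3$ is a unit and the wall is divisorial.

Step 3. \emph{The value $13$.} The ring $\IZ[\sqrt{6d}]$ has at most two ideals of index $13$, and two positive generators of norm $13$ of the same ideal differ by a power of $\epsilon$. So there are at most two such walls in $(1,\epsilon)$. If the equation in (ii) is solvable there is at least one, since $13$ is not a square. Hence there is exactly one in $(1,\sqrt\epsilon)$ in that case.

Step 4. \emph{The value $16$.} Put $e=3d/2$, an odd number. Now $x=2x'$, and the wall is at
\[ u=\tfrac12(x'+y\sqrt e),\qquad x'^2-ey^2=4 . \]
The numbers $x'$ and $y$ have the same parity. If they are even, then $2u\in\IZ[\sqrt{6d}]$ has norm $4$, so the wall is divisorial and $u$ is a power of $\epsilon$. If they are odd, then $u$ is not a power of $\epsilon$. But
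\[ u^3=\tfrac12\bigl(x'(x'^2-3)+y(x'^2-1)\sqrt e\bigr) \]
is of the even kind, and so is a power of $\epsilon$. Thus if the equation in (i) has an odd solution, the walls of this type in $(1,\epsilon)$ are at $\epsilon^{1/3}$ and $\epsilon^{2/3}$; otherwise there are none.

Step 5. \emph{The open subset.} Keep $w\in K_d$, but let $Y\in\kc_d$ be arbitrary. Suppose that a wall class $a\notin K_d$ has a wall meeting $[h,h_w]$. Its projection to $K_d\otimes\IR$ lies in the dual lattice of $K_d$, has square at least $-2$, has bounded pairing with $v$, and is orthogonal to a point of this compact segment. This leaves finitely many possibilities, so the lattice $\langle K_d,a\rangle$ of rank $4$ has discriminant bounded in terms of $d$. The cubics admitting such a lattice form finitely many proper closed subsets of $\kc_d$. Remove these and $\kc_8$.

For the remaining cubics, the only walls meeting $[h,h_w]$ are those found in Steps 1--4. In particular $w$ is still a Hilbert class. The theorem now follows from Propositions \ref{prop:K3} and \ref{prop:survive}, applied to this segment.
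\end{proof}

\begin{proof}[Proof of the Corollary]
Suppose that $Z$ is a Hilbert scheme, and take $w$ as in Proposition \ref{prop:criterion}. If $(w,\lambda_1)=n$, the lattice $\langle\lambda_1,\lambda_2,w\rangle$ has discriminant $6n^2+6n+2$. So its saturation is $K_d$ for some $d$ satisfying \eqref{eq:star}. No wall of $K_d$ other than $w^\perp$ meets $[h,h_w]$, so $d$ is regular by Steps 1--4 above. The converse is contained in Theorem \ref{thm:B}.

Let $d=6n^2+6n+2$ with $n\ge2$, and put $b=2n+1$, so that $2d=3b^2+1$. The square of $\sqrt{2d}+b\sqrt3$ is a unit of norm one, hence is at least $\epsilon$. Suppose that there is a wall at $p\in(1,\sqrt\epsilon)$ with $\Delta\in\{13,16\}$. Then
\[ 0<2y\sqrt{6d/\Delta}=p-p^{-1}<2b\sqrt3 . \]
So $3y^2<\Delta$, and $y\in\{1,2\}$. Now $x^2-(3by)^2=\Delta+3y^2$ lies between $1$ and $28$. But when positive, the left side is at least $6by+1\ge31$. Hence $d$ is regular.

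Finally let $d=6b^2+8$ with $b$ odd. Then \eqref{eq:star} holds with $m=(3b^2+1)/4$ and $2n+1=3b(b^2+1)/2$, and $(x,y)=(3b^2+2,b)$ is an odd solution in (i).
\end{proof}

All four cases of Theorem \ref{thm:B} occur. There is no flop for $d=38$, and only (i) for $d=14$. For $d=86$ only (ii) occurs, since $23^2-516=13$ and $129\equiv1\pmod 8$. For $d=158$ both occur, since $31^2-948=13$.

\medskip
We end with the example promised in the introduction. Take the Mukai lattice of a K3 surface whose Picard lattice has a basis $H,R$ with $H^2=14$, $H\cdot R=4$, $R^2=-2$. Its algebraic part has the basis
\[ \lambda_1=(1,-H,6),\quad\lambda_2=(2,-H,3),\quad a_1=(1,-R,0),\quad a_2=(2,-H,4). \]
Let $\pi_i$ be the component of $a_i$ orthogonal to $A_2$. Then
\[ -3(x\pi_1+y\pi_2)^2=12x^2+12xy+14y^2, \]
and the primitive values of this form are the discriminants of the saturated sublattices of rank $3$ containing $A_2$. The form has minimum $12$ and takes the value $38$ at $(1,1)$. By the theorem of Laza and Looijenga that only the periods of discriminants $2$ and $6$ are omitted \cite{laza,looijenga}, this is the Mukai lattice of a smooth cubic $Y\in\kc_{38}$ containing no plane.

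Write the rays of the positive cone as $h+z$ with $z\perp A_2$. We have $(a_1,h)=-1$ and $(a_2,h)=-2$. So the walls of $a_i$ and $\rho(a_i)$ confine the closed chamber of $h$ to the parallelogram $|(z,\pi_1)|\le1$, $|(z,\pi_2)|\le2$, on which $-z^2\le43/22$.

If $Z$ were a Hilbert scheme, $h_w$ would lie in this closed chamber for some $w$ as in Proposition \ref{prop:criterion}. Put $b=(w,h)=2n+1$. Then $b\ge5$, since $n=0$ and $n=1$ give the discriminants $2$ and $14$, which are not regular. On the ray of $h_w=h+6b\bar w$ we have
\[ -z^2=\frac{6b^2}{3b^2+1}\ge\frac{75}{38}>\frac{43}{22}, \]
a contradiction. So $Z$ is birational to a Hilbert scheme of four points on a K3 surface, but isomorphic to none.

\begin{thebibliography}{99}

\bibitem{addington}
N.~Addington.
\newblock On two rationality conjectures for cubic fourfolds.
\newblock {\em Math. Res. Lett.}, 23:1--13, 2016.

\bibitem{ag}
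N.~Addington and F.~Giovenzana.
\newblock On the period of Lehn, Lehn, Sorger, and van Straten's symplectic eightfold.
\newblock {\em Kyoto J. Math.}, 63, 2023. Also arXiv:2003.10984.

\bibitem{al}
N.~Addington and M.~Lehn.
\newblock On the symplectic eightfold associated to a Pfaffian cubic fourfold.
\newblock {\em J. reine angew. Math.}, 731:129--137, 2017. Also arXiv:1404.5657.

\bibitem{at}
N.~Addington and R.~Thomas.
\newblock Hodge theory and derived categories of cubic fourfolds.
\newblock {\em Duke Math. J.}, 163:1885--1927, 2014.

\bibitem{ab}
D.~Arcara and A.~Bertram.
\newblock Bridgeland-stable moduli spaces for $K$-trivial surfaces.
\newblock {\em J. Eur. Math. Soc.}, 15:1--38, 2013.

\bibitem{blmnps}
A.~Bayer, M.~Lahoz, E.~Macr\`i, H.~Nuer, A.~Perry, and P.~Stellari.
\newblock Stability conditions in families.
\newblock {\em Publ. Math. IH\'ES}, 133:157--325, 2021. Also arXiv:1902.08184.

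\bibitem{blms}
A.~Bayer, M.~Lahoz, E.~Macr\`i, and P.~Stellari.
\newblock Stability conditions on Kuznetsov components.
\newblock {\em Ann. Sci. \'Ec. Norm. Sup\'er.}, 56:517--570, 2023.

\bibitem{bm1}
A.~Bayer and E.~Macr\`i.
\newblock Projectivity and birational geometry of Bridgeland moduli spaces.
\newblock {\em J. Amer. Math. Soc.}, 27:707--752, 2014.

\bibitem{bm2}
A.~Bayer and E.~Macr\`i.
\newblock MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations.
\newblock {\em Invent. Math.}, 198:505--590, 2014.

\bibitem{bd}
A.~Beauville and R.~Donagi.
\newblock La vari\'et\'e des droites d'une hypersurface cubique de dimension 4.
\newblock {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 301:703--706, 1985.

\bibitem{bc}
P.~Beri and A.~Cattaneo.
\newblock On birational transformations of Hilbert schemes of points on K3 surfaces.
\newblock {\em Math. Z.}, 301, 2022.

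\bibitem{bridgeland}
T.~Bridgeland.
\newblock Stability conditions on K3 surfaces.
\newblock {\em Duke Math. J.}, 141:241--291, 2008.

\bibitem{cattaneo}
A.~Cattaneo.
\newblock Automorphisms of Hilbert schemes of points on a generic projective K3 surface.
\newblock {\em Math. Nachr.}, 292, 2019.

\bibitem{hassett}
B.~Hassett.
\newblock Special cubic fourfolds.
\newblock {\em Compositio Math.}, 120:1--23, 2000.

\bibitem{llms}
M.~Lahoz, M.~Lehn, E.~Macr\`i, and P.~Stellari.
\newblock Generalized twisted cubics on a cubic fourfold as a moduli space of stable objects.
\newblock {\em J. Math. Pures Appl.}, 114:85--117, 2018. Also arXiv:1609.04573.

\bibitem{laza}
R.~Laza.
\newblock The moduli space of cubic fourfolds via the period map.
\newblock {\em Ann. of Math.}, 172:673--711, 2010.

\bibitem{llsvs}
C.~Lehn, M.~Lehn, C.~Sorger, and D.~van Straten.
\newblock Twisted cubics on cubic fourfolds.
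\newblock {\em J. reine angew. Math.}, 731:87--128, 2017. Also arXiv:1305.0178.

\bibitem{lpz}
C.~Li, L.~Pertusi, and X.~Zhao.
\newblock Twisted cubics on cubic fourfolds and stability conditions.
\newblock {\em Algebr. Geom.}, 10, 2023. Also arXiv:1802.01134.

\bibitem{looijenga}
E.~Looijenga.
\newblock The period map for cubic fourfolds.
\newblock {\em Invent. Math.}, 177:213--233, 2009.

\bibitem{voisin}
C.~Voisin.
\newblock Th\'eor\`eme de Torelli pour les cubiques de $\IP^5$.
\newblock {\em Invent. Math.}, 86:577--601, 1986.

\end{thebibliography}

\end{document}
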